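\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\hth}{\widehat{\theta}}
\begin{document}
\title[Obata's theorem on complete pseudohermitian manifolds]{Obata's theorem for the Kohn Laplacian on complete pseudohermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $(M,\theta)$ is a connected, strictly pseudoconvex pseudohermitian manifold of dimension $2m+1$ without boundary, and all functions are smooth. Subscripts denote Tanaka--Webster derivatives in a unitary frame $\{T_\alpha\}$, the index $0$ stands for the Reeb field $T$, and repeated indices are summed. In particular $d\theta=i\,\theta^\alpha\wedge\theta^{\bar\alpha}$. We call $M$ \emph{complete} if its Webster metric is complete. An \emph{isomorphism} is a CR diffeomorphism that preserves the contact forms. Unit spheres carry the form $\theta_S=i\bar\partial|\zeta|^2$. Li, Son and Wang \cite{LSW} obtained the following result.

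\begin{theorem}\label{LSW}
Let $M$ be closed, $m\geq2$ and $c>0$. If a nonzero complex-valued function $f$ satisfies
\begin{equation}\label{kohn}
f_{\bar\alpha,\bar\beta}=0,\qquad f_{\bar\alpha,\beta}=-cf\delta_{\alpha\beta},
\end{equation}
then $(M,\theta)$ is isomorphic to $\Sp^{2m+1}$ with a constant multiple of $\theta_S$.
\end{theorem}

Its Riemannian model, the theorem of Obata \cite{O}, requires only completeness. The proof of Theorem \ref{LSW} needs compactness, since it eliminates the torsion by integrating over $M$. Our main result removes compactness, with no assumption on the torsion, the curvature or the growth of $f$. We call a function \emph{pluriharmonic} if its real and imaginary parts are locally real parts of CR functions. For $m\geq2$ this is a consequence of \eqref{kohn}.

\begin{theorem}\label{main}
Let $M$ be complete, $m\geq1$ and $c>0$. Suppose that a nonzero complex-valued function $f$ satisfies \eqref{kohn}. If $m=1$, assume also that $f$ is pluriharmonic. Then $(M,\theta)$ is isomorphic to $(\Sp^{2m+1},c^{-1}\theta_S)$.
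\end{theorem}

The same method settles the corresponding problem for the sublaplacian.

\begin{theorem}\label{sub}
Let $M$ be complete, $m\geq1$ and $c>0$. Suppose that a nonzero real-valued function $u$ satisfies
\begin{equation}\label{subeq}
u_{\alpha,\beta}=0,\qquad u_{\alpha,\bar\beta}=\Big(-\frac c2u+\frac i2u_0\Big)\delta_{\alpha\beta}.
\end{equation}
If $m=1$, assume also that $u$ is pluriharmonic. Then $(M,\theta)$ is isomorphic to $(\Sp^{2m+1},c^{-1}\theta_S)$.
\end{theorem}

For closed manifolds this is due to Li and Wang \cite{LW}; see also Ivanov and Vassilev \cite{IV2} for dimension three. For complete manifolds, Ivanov and Vassilev \cite{IV1} proved it when the torsion is divergence-free ($m\geq2$) or zero ($m=1$). Their survey \cite[\S7.2]{IV3} records this as the best known noncompact result, and we know of no later improvement.

The system \eqref{kohn} comes from the equality case of the sharp eigenvalue estimate for the Kohn Laplacian $\square_bf=-f_{\bar\alpha,\alpha}$ on closed manifolds. That estimate was found by Chanillo, Chiu and Yang \cite{CCY} for $m=1$ and extended to $m\geq2$ by Chang and Wu and in \cite{LSW}. Rigidity was proved in \cite{LSW} for $m\geq2$ and by Case and Yang \cite{CY} for $m=1$. Theorem \ref{main} gives a version for complete manifolds.

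\begin{corollary}\label{eig}
Let $M$ be complete with $m\geq2$ and $Ric(X,X)\geq\kappa|X|^2$ on $T^{1,0}$, where $\kappa>0$. If $\square_bf=\lambda f$ with $\lambda>0$ and $0\neq f\in C^\infty(M)\cap L^2(M)$, then
\[
\lambda\geq\frac m{m+1}\kappa .
\]
If equality holds, then $(M,\theta)$ is isomorphic to $(\Sp^{2m+1},\frac{m+1}{\kappa}\theta_S)$.
\end{corollary}

We deduce Theorems \ref{main} and \ref{sub} from a classification in which $cf$ is replaced by an arbitrary function. It is a CR counterpart of Tashiro's classification \cite{Ta} of complete Riemannian manifolds carrying a function with pure trace Hessian. As we shall see, $\bar f$ can be replaced on the universal cover by a CR function $G$ with $G_{\alpha,\beta}=0$.

By a \emph{flat surface} we mean a connected surface $\Sigma$, possibly with boundary, together with an immersion $z:\Sigma\to\C$, which serves as a local holomorphic coordinate. There are two families of models.

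\smallskip
\noindent\textbf{(A)} Let $\partial\Sigma=\emptyset$, let $\rho>0$ be a function on $\Sigma$, and let $\eta$ be a real $1$-form with $d\eta=i\rho^{-2}dz\wedge d\bar z$. Let $(N,\theta_N)$ be a complete Sasakian manifold of dimension $2m-1$ with Reeb field $\xi$; for $m=1$ take $(\R,dt)$. The model is $\Sigma\times N$ with
\begin{equation}\label{modelA}
\theta=\rho\,(\theta_N+\eta),\qquad T^{1,0}=T^{1,0}N\oplus\C\big(\partial_z-\eta(\partial_z)\xi\big).
\end{equation}

\noindent\textbf{(B)} Let $\partial\Sigma\neq\emptyset$. Let $r$ be a function on $\Sigma$, positive in the interior and zero on the boundary, such that $Q=|r_z|^2-rr_{z\bar z}>0$ on $\Sigma$. The model is the Hartogs hypersurface
\[
M_r=\{(p,w)\in\Sigma\times\C^m:|w|^2=r(p)\},\qquad \theta=Q^{-1/2}\,i\bar\partial(|w|^2-r).
\]

\begin{theorem}\label{class}
Let $M$ be complete and simply connected, $m\geq1$, and let $G$ be a nonconstant CR function with $G_{\alpha,\beta}=0$. Then $(M,\theta)$ is isomorphic to a model of type (A) if $\partial_bG$ has no zero, and to one of type (B) otherwise. The isomorphism takes a positive multiple of $G$ to $z$. Conversely, in every model $z$ is a CR function with $z_{\alpha,\beta}=0$.
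\end{theorem}

\begin{corollary}\label{closed}
Let $M$ be closed and $m\geq2$. Suppose that $f$ is not CR, that $f_{\bar\alpha,\bar\beta}=0$, and that $f_{\bar\alpha,\beta}=-\varphi\delta_{\alpha\beta}$ for some function $\varphi$. Then the universal cover of $M$ is of type (B).
\end{corollary}

Every smoothly bounded planar domain gives such a closed manifold: solve $\Delta r=-1$ with zero boundary values and take $f=\bar z$ on $M_r$. For an annulus, $M_r$ is not simply connected. So the relation $\varphi=cf$ is essential in Theorem \ref{LSW}.

In dimension three, put $P_1f=f_{\bar1,11}+iA_{11}f_{\bar1}$, and let $P_0f=(P_1f)_{,\bar1}$ be the CR Paneitz operator. Then $f$ is pluriharmonic exactly when $P_1f=P_1\bar f=0$ \cite[Proposition 3.4]{L}. The extra hypothesis for $m=1$ cannot be omitted, and in Theorem \ref{main} it cannot be weakened to $P_0f=0$.

\begin{proposition}\label{three}
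(i) Both \eqref{kohn} and \eqref{subeq} have nonzero solutions on $\R\mathbb{P}^3$ for suitable $c>0$.

(ii) There is a complete pseudohermitian structure on $\R^3$ with a nonzero solution of \eqref{kohn}, for $c=1$, such that $P_1f=0$ and hence $P_0f=0$.
\end{proposition}

On a closed embeddable three-manifold, $P_0f=0$ does imply that $f$ is pluriharmonic, by a theorem of Takeuchi \cite{Tk}; this is the route taken in \cite{CY}. We do not decide whether $P_0f=0$ suffices on closed nonembeddable three-manifolds.

The idea of the proofs is that $\rho=|\partial_bG|^2$ descends to a flat surface $\Sigma$ whose boundary is the zero set of $\partial_bG$. Smoothness of $M$ forces $\rho_{zz}=0$ on $\partial\Sigma$, while \eqref{kohn} becomes $\rho_{z\bar z}=-c$. Completeness is used to show that $\partial\Sigma$ is not empty, and then the holomorphic function $\rho_{zz}$ must vanish. Up to a constant, $\rho_{zz}$ is the function $\psi$ of \cite{LSW}.

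Section 2 contains the local identities. Theorem \ref{class} and Corollary \ref{closed} are proved in Section 3. In Section 4 we derive Corollary \ref{eig} from Theorem \ref{main}. Theorems \ref{main} and \ref{sub} are proved in Section 5, and Proposition \ref{three} in Section 6.

\section{Preliminaries}

Let $H=\ker\theta$. For a function $h$ and a $(1,0)$-form $\sigma$ we have the commutation formulas \cite{L}
\begin{gather}
h_{\alpha,\beta}=h_{\beta,\alpha},\qquad
h_{\alpha,\bar\beta}=h_{\bar\beta,\alpha}+ih_0\delta_{\alpha\beta},\qquad
h_{0,\alpha}=h_{\alpha,0}+A_{\alpha\beta}h_{\bar\beta},\label{c1}\\
\sigma_{\alpha,\beta\bar\gamma}-\sigma_{\alpha,\bar\gamma\beta}=i\delta_{\beta\gamma}\sigma_{\alpha,0}+R_{\alpha\bar\nu\beta\bar\gamma}\sigma_\nu .\label{c2}
\end{gather}
The curvature tensor is symmetric in $\alpha$ and $\beta$, and the Ricci tensor $R_{\alpha\bar\nu}=R_{\alpha\bar\nu\beta\bar\beta}$ is Hermitian. For sections $X,Y$ of $T^{1,0}$, the derivative $\nabla_{\bar X}Y$ is the $T^{1,0}$-component of $[\bar X,Y]$ with respect to $T^{1,0}\oplus T^{0,1}\oplus\C T$. An expression such as $\bar h_\alpha$ means $T_\alpha\bar h$.

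\begin{lemma}\label{lift}
Let $M$ be simply connected. Suppose that $f$ is pluriharmonic, or that $m\geq2$ and $f_{\bar\alpha,\beta}$ is a multiple of $\delta_{\alpha\beta}$. Then there is a CR function $G$ with $\bar G_{\bar\alpha}=f_{\bar\alpha}$. If $f$ is real, we can arrange that $f=G+\bar G$.
\end{lemma}

\begin{proof}
In the second case, \eqref{c1} shows that $f_{\alpha,\bar\beta}$ and $\bar f_{\alpha,\bar\beta}$ are both multiples of $\delta_{\alpha\beta}$. By \cite[Proposition 3.3]{L}, $f$ is then pluriharmonic. Local conjugate functions are unique up to constants, so $f=\operatorname{Re}h_1+i\operatorname{Re}h_2$ with global CR functions $h_1,h_2$. We take $h_2=0$ if $f$ is real. Put $G=\frac12(h_1-ih_2)$.
\end{proof}

Now let $G$ be a nonconstant CR function with $G_{\alpha,\beta}=0$, and set
\[
\rho=G_\alpha\bar G_{\bar\alpha},\qquad \varphi=i\bar G_0,\qquad K=\{\rho=0\}.
\]
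The identities in part (a) below have counterparts in \cite{IV1,LW,LSW}.

\begin{lemma}\label{ids}
(a) $G_{\alpha,\bar\beta}=-\bar\varphi\delta_{\alpha\beta}$, $\ \varphi_\alpha=iA_{\alpha\beta}\bar G_{\bar\beta}$, and $(m+1)\bar\varphi_\alpha=R_{\alpha\bar\nu}G_\nu$.

(b) $d\rho=-\varphi\,dG-\bar\varphi\,d\bar G$.

(c) $K$ is empty or a one-dimensional submanifold tangent to $T$. On $K$ we have $\varphi\neq0$ and $A=0$.
\end{lemma}

\begin{proof}
(a) The first two identities follow from \eqref{c1}, as does $G_{\alpha,0}=G_{0,\alpha}=i\bar\varphi_\alpha$. Formula \eqref{c2} with $\sigma_\alpha=G_\alpha$ then reads
\[
\bar\varphi_\beta\delta_{\alpha\gamma}=-\bar\varphi_\alpha\delta_{\beta\gamma}+R_{\alpha\bar\nu\beta\bar\gamma}G_\nu .
\]
Its trace over $\beta,\gamma$ is the third identity.

(b) We have $\rho_\alpha=G_\gamma\bar G_{\bar\gamma,\alpha}=-\varphi G_\alpha$, which proves (b) on $H$. On $T$ the right side vanishes because $G_0=i\bar\varphi$. So does the left side, since $\rho_0=2\operatorname{Re}(i\bar\varphi_\alpha\bar G_{\bar\alpha})$ and $\bar\varphi_\alpha\bar G_{\bar\alpha}$ is real by (a).

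(c) By (a) and $G_{\alpha,\beta}=0$, the pair $(G_\alpha,\bar\varphi)$ satisfies a homogeneous linear ordinary differential equation along each horizontal curve. Any two points are joined by a horizontal curve. If the pair vanished at one point it would therefore vanish identically, and $G$ would be constant. Hence $\varphi\neq0$ on $K$.

At a point of $K$, the derivative of $(G_\alpha)$ along $V+\bar V\in H$ is $-\bar\varphi\,\overline{V^\alpha}$, and its derivative along $T$ is $i\bar\varphi_\alpha=0$. So $K$ is a curve tangent to $T$. Finally, $\rho_0=0$ and \eqref{c1} give
\[
0=\rho_{\alpha,0}+A_{\alpha\beta}\rho_{\bar\beta}
=-\varphi_0G_\alpha-\frac{i\varphi}{m+1}R_{\alpha\bar\nu}G_\nu-\bar\varphi A_{\alpha\beta}\bar G_{\bar\beta}.
\]
Differentiate along $T_\gamma$ at a point of $K$. There $G_\alpha=0$, $G_{\alpha,\gamma}=0$ and $\bar G_{\bar\beta,\gamma}=-\varphi\delta_{\beta\gamma}$, so $|\varphi|^2A_{\alpha\gamma}=0$.
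\end{proof}

\section{The classification theorem}

We begin with the models. Consider \eqref{modelA} in the slightly more general situation $d\eta=i\mu\,dz\wedge d\bar z$, where $\mu>0$, and write $Z=\partial_z-\eta(\partial_z)\xi$. Then $Z$ is orthogonal to $T^{1,0}N$, and
\begin{equation}\label{reeb}
|Z|^2=\rho\mu,\qquad [\bar Z,Z]=i\mu\xi,\qquad
T=\frac\xi\rho-\frac i{\mu\rho^2}\big(\rho_{\bar z}Z-\rho_z\bar Z\big).
\end{equation}
It follows that $[\bar Z,\rho Z]=i\mu\rho^2T+\rho_z\bar Z$. If $X$ is a section of $T^{1,0}N$ over $N$, then $[\bar X,\rho Z]\in T^{0,1}N$ because $N$ is Sasakian. Therefore
\begin{equation}\label{holo}
\nabla_{\bar X}(\rho Z)=0\qquad\text{for all }X\in T^{1,0}.
\end{equation}
When $\mu=\rho^{-2}$ we have $\bar z_{\bar\alpha}T_\alpha=\rho Z$, and \eqref{holo} says that $z_{\alpha,\beta}=0$.

In model (B), $dr\neq0$ on $\partial\Sigma$, so $M_r$ is a smooth hypersurface. At points with $w=0$ we have $H=\ker dz$, and the Levi form is $Q^{-1/2}|dw|^2$. The map $(p,w)\mapsto(p,w/|w|)$ identifies $M_r\cap\{w\neq0\}$ with the structure \eqref{modelA} over the interior of $\Sigma$, where
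\begin{equation}\label{polar}
N=(\Sp^{2m-1},\theta_S),\qquad \eta=\tfrac i2(\partial-\bar\partial)\log r,\qquad \rho=rQ^{-1/2}.
\end{equation}
Indeed, $i\bar\partial(|w|^2-r)=r(\theta_S+\eta)$ on $M_r$, and $\bar Zw=0$. Here $\mu=-(\log r)_{z\bar z}=\rho^{-2}$. By continuity $z_{\alpha,\beta}=0$ on all of $M_r$. This proves the converse part of Theorem \ref{class}.

From now on $M$ and $G$ are as in Theorem \ref{class}. The set $M^\circ=M\setminus K$ is connected, since $K$ has codimension $2m\geq2$. On $M^\circ$ define
\begin{gather*}
\hth=\theta/\rho,\qquad Z=\rho^{-1}\bar G_{\bar\alpha}T_\alpha,\qquad F=T^{1,0}\cap\ker dG,\\
\mathcal K=\operatorname{span}_\C\{Z,\bar Z,T\},\qquad \mathcal V=\mathcal K\oplus\bar F .
\end{gather*}
For $a\in\C$, the vector $aZ+\bar a\bar Z$ has length $|a|\sqrt{2/\rho}$, and $dG$ takes it to $a$. So $G:M^\circ\to\C$ is a submersion. We call the components of its fibres \emph{leaves}. By Lemma \ref{ids}(b), $\rho$ and $\varphi$ are locally functions of $G$. They are thus constant on leaves, and each leaf is closed in $M$.

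\begin{lemma}\label{inv}
We have $d\hth=i\rho^{-2}dG\wedge d\bar G+\omega$, where $\omega$ is closed and has kernel $\mathcal K$. Moreover $[Y,\mathcal V]\subset\mathcal V$ for every section $Y$ of $\mathcal K$.
\end{lemma}

\begin{proof}
Choose the frame so that $G_1=\sqrt\rho$ and $G_\alpha=0$ for $\alpha\geq2$. Then $dG=\sqrt\rho\,\theta^1+i\bar\varphi\theta$, and Lemma \ref{ids}(b) gives
\[
i\,dG\wedge d\bar G=i\rho\,\theta^1\wedge\theta^{\bar1}-d\rho\wedge\theta .
\]
This is the stated formula with $\omega=i\rho^{-1}\sum_{\alpha\geq2}\theta^\alpha\wedge\theta^{\bar\alpha}$. As $\rho$ is locally a function of $G$, the form $\omega$ is closed. Hence $\mathcal K$ is involutive, and it is spanned by $Z$, $\bar Z$ and $[Z,\bar Z]$.

Let $X$ be a section of $F$. Then $[\bar Z,\bar X]\in T^{0,1}\subset\mathcal V$. Since $\nabla_{\bar X}(\rho Z)=0$, the $T^{1,0}$-component of $[Z,\bar X]$ is a multiple of $Z$, so $[Z,\bar X]\in\mathcal V$. Thus the last assertion holds for $Z$ and $\bar Z$. It holds for $[Z,\bar Z]$ by the Jacobi identity, and then for all $Y$ because $\mathcal K\subset\mathcal V$.
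\end{proof}

Let $\xi=\rho T-i\rho(\bar\varphi Z-\varphi\bar Z)$. This real section of $\mathcal K$ satisfies $dG(\xi)=0$ and $\hth(\xi)=1$. The complexified tangent bundle of a leaf $L$ is $\C\xi\oplus F\oplus\bar F$. By Lemma \ref{inv}, $(L,F,\hth|_L)$ is pseudohermitian with Reeb field $\xi$.

Call a real section $Y$ of $\mathcal K$, possibly depending on time, \emph{admissible} if $dG(Y)$ and $\hth(Y)$ are constant on leaves. Its flow carries leaves into leaves and preserves $\mathcal V$. It also preserves the restriction of $\hth$ to leaves, because
\[
\mathcal L_Y\hth=d(\hth(Y))+i\rho^{-2}\iota_Y(dG\wedge d\bar G)
\]
vanishes on them. Since $\bar F=\mathcal V\cap\C TL\cap\ker\hth$, \emph{admissible flows preserve the pseudohermitian structures of the leaves}. Taking $Y=\xi$ shows that the leaves are Sasakian. They are complete, because they are closed in $M$ and their Webster metrics are uniformly equivalent to the induced ones: $\xi$ is orthogonal to $F$, and $\rho$ and $|\xi|$ are constant on each leaf.

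\begin{lemma}\label{fibre}
The set $\Sigma^\circ$ of leaves is a flat surface without boundary, with $z$ induced by $G$. The projection $\pi:M^\circ\to\Sigma^\circ$ is a fibre bundle, and all leaves are isomorphic.
\end{lemma}

\begin{proof}
Let $\Phi_a$ be the time-one flow of $aZ+\bar a\bar Z$ in $M^\circ$, so that $G\circ\Phi_a=G+a$. We claim that if $\Phi_a$ is defined at one point $p$ of a leaf $L$, it is defined on all of $L$. Let $U$ be the component of $p$ in the open subset of $L$ on which $\Phi_a$ is defined. For $0\leq t\leq1$ the set $\Phi_{ta}(U)$ lies in one leaf. Thus $\rho(\Phi_{ta}q)=\rho(\Phi_{ta}p)\geq\delta>0$ for all $q\in U$, and these trajectories have length at most $|a|\sqrt{2/\delta}$. If $q_j\in U$ and $q_j\to q$, completeness confines the trajectories of the $q_j$ to a compact subset of $M^\circ$. So the trajectory of $q$ exists up to time one. Hence $U$ is closed, and $U=L$.

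It follows that $\Phi_a$ is an isomorphism of $L$ onto a leaf, with inverse $\Phi_{-a}$. For small $\varepsilon$, the map $(a,q)\mapsto\Phi_a(q)$ is a diffeomorphism of $\{|a|<\varepsilon\}\times L$ onto an open union of leaves. This provides the charts and the local trivializations. If these neighbourhoods of $L$ and $L'$ meet for every $\varepsilon$, then $G(L)=G(L')$, so $\Phi_a(L)=\Phi_a(L')$ for some $a$, and $L=L'$. Thus $\Sigma^\circ$ is Hausdorff. It is connected, so all leaves are isomorphic.
\end{proof}

Put $\Sigma=\Sigma^\circ\cup K$, with the quotient topology, and extend $\pi$ by the identity on $K$.

\begin{lemma}\label{bdry}
Suppose that $K\neq\emptyset$. Then $\Sigma$ is a flat surface with boundary $K$, the map $\pi$ is proper, and $\rho$ is smooth on $\Sigma$. We have $\rho_z=-\varphi$ on $\Sigma$ and $\rho=\rho_{zz}=0$ on $\partial\Sigma$. For any $p\in K$, the leaves are isomorphic to $(\Sp^{2m-1},|\varphi(p)|^{-2}\theta_S)$.
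\end{lemma}

\begin{proof}
Fix $p\in K$. The map $G|_K$ is an immersion with tangent vector $i\bar\varphi$. Choose real coordinates $(x,y)$ near $G(p)$ in which the image of a short arc of $K$ is $\{x=0\}$, and pull them back to $M$. Along this arc $dx=0$, $\ker dy=H$, and $y$ is a coordinate. By Lemma \ref{ids}(a), the Hessian of $x$ on $V+\bar V\in H_p$ is $-2\operatorname{Re}(x_z\bar\varphi)|V|^2$. It is definite, since $\bar\varphi$ is normal to the image of $K$, and we may assume that it is positive.

The Morse lemma with parameters gives coordinates $(y,s)\in\R\times\R^{2m}$ near $p$ in which $K=\{s=0\}$ and $x=|s|^2$. The spheres on which $y$ and $|s|>0$ are constant are therefore leaves, and $(x,y)$, $x\geq0$, is a boundary chart for $\Sigma$. By Lemma \ref{fibre} all leaves are compact, so $\Sigma$ is Hausdorff and $\pi$ is proper. The smooth function $\rho(y,s)$ depends only on $y$ and $|s|^2$. It is thus smooth in $(x,y)$, by Whitney's theorem on even functions \cite{W}.

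Lemma \ref{ids}(b) gives $\rho_z=-\varphi$, whence $\varphi_\alpha=-\rho_{zz}G_\alpha$. By Lemma \ref{ids}(a), $|\rho_{zz}|\leq|A|$ on $M^\circ$. By Lemma \ref{ids}(c), $\rho_{zz}=0$ on $\partial\Sigma$.

To identify the leaves, let $S$ be the unit sphere of $T^{1,0}_p$. For $V\in S$, let $t\mapsto E_t(V)$ be the Tanaka--Webster geodesic with initial velocity $V+\bar V$. Its velocity is $V(t)+\overline{V(t)}$, with $V(t)$ parallel. Along it, the covariant derivative of $\bar G_{\bar\alpha}T_\alpha$ is $-\varphi V(t)$. So
\[
\bar G_{\bar\alpha}T_\alpha=-a(t)V(t),\qquad a(t)=\int_0^t\varphi(E_\tau(V))\,d\tau .
\]
With $z(t)=G(E_t(V))$ we obtain, in the boundary chart,
\[
\dot z=-\bar a,\qquad \dot a=-\rho_z(z),\qquad z(0)=G(p),\qquad a(0)=0 .
\]
By uniqueness, $z(t)$ and $a(t)$ do not depend on $V$. For small $t>0$ the embedding $E_t$ is therefore a diffeomorphism of $S$ onto a leaf, on which
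\[
\rho=|a|^2=|\varphi(p)|^2t^2+O(t^3).
\]
Moreover $V(t)=\dot zZ$, so the maps $E_t$ differ by an admissible flow. Hence $E_t^*\hth$ and the CR structure pulled back to $S$ are independent of $t$.

We compute them by letting $t\to0$. The maps $t^{-1}dE_t$ converge to the inclusion $T_VS\subset H_p$. Since the geodesics are horizontal, for $Y\in T_VS$ we have
\[
\partial_t(E_t^*\theta)(Y)=d\theta\big(\partial_tE_t,dE_t(Y)\big)=2t\,\theta_S(Y)+O(t^2).
\]
Thus $E_t^*\theta=t^2\theta_S+O(t^3)$, and $E_t^*\hth=|\varphi(p)|^{-2}\theta_S$. The complex structure on $\ker\theta_S$ is pulled back from $H$ by $t^{-1}dE_t$. In the limit it is that of $H_p$, which is the standard one.
\end{proof}

Comparing the volumes of leaves shows that $|\varphi|$ is constant on $K$. We multiply $G$ by a positive constant so that
\begin{equation}\label{norm}
|\rho_z|=1\quad\text{on }\partial\Sigma .
\end{equation}

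\begin{proof}[Proof of Theorem \ref{class}]
A loop in $\Sigma^\circ$ lifts to a loop in $M^\circ$, because the fibres are connected, and the lift is contractible in $M$. So $\Sigma$ is simply connected, and so is its interior $\Sigma^\circ$.

The surface $\Sigma^\circ$ is noncompact, since it immerses in $\C$. Thus there are real forms $\eta$ on it with $d\eta=i\rho^{-2}dz\wedge d\bar z$. Take any one of them. By Lemma \ref{inv}, $d(\hth-\pi^*\eta)=\omega$. The real vectors annihilating both $\hth-\pi^*\eta$ and $\omega$ form an integrable plane field $\mathcal D\subset\mathcal K$ transverse to the leaves. The lift to $\mathcal D$ of a vector $X$ on $\Sigma^\circ$ is
\[
dz(X)Z+d\bar z(X)\bar Z+\eta(X)\xi .
\]
Along a lift of a compact path, the speed is bounded and $\rho$ is bounded below. By completeness all such lifts exist. Hence $\mathcal D$ is a flat connection over a simply connected base, and it gives a diffeomorphism $M^\circ\cong\Sigma^\circ\times N$, where $N$ is a leaf. Both $\hth-\pi^*\eta$ and $\mathcal V$ are invariant along $\mathcal D$, so
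\[
\hth=\theta_N+\eta,\qquad \mathcal V=\C T\Sigma^\circ\oplus\C\xi\oplus T^{0,1}N .
\]
Since $T^{0,1}=\mathcal V\cap\ker\theta\cap\ker dG$, the structure on $M^\circ$ is \eqref{modelA}. If $K=\emptyset$, this is model (A); note that $N$ is simply connected, so it is a line when $m=1$.

Suppose that $K\neq\emptyset$, and consider
\begin{equation}\label{n}
n=1-|\rho_z|^2+\rho\rho_{z\bar z},\qquad n_z=-\rho_{zz}\rho_{\bar z}+\rho\rho_{zz\bar z}.
\end{equation}
By Lemma \ref{bdry} and \eqref{norm}, $\rho$ is a defining function for $\partial\Sigma$, and $n$ and $dn$ vanish there. So $n/\rho^2$ is smooth on $\Sigma$. There is a real function $v$, smooth up to the boundary, with
\[
v_{z\bar z}=-n/\rho^2 .
\]
To find it, attach a collar to $\Sigma$, extend the right side smoothly, and use twice the solvability of the $\bar\partial$-equation on open Riemann surfaces \cite[Theorem 25.6]{F}.

For any such $v$, put $r=\rho e^v$. Then $(\log r)_{z\bar z}=-\rho^{-2}$, so $Q=e^{2v}>0$ and $\rho=rQ^{-1/2}$. Now make the choice $\eta=\frac i2(\partial-\bar\partial)\log r$ above. By Lemma \ref{bdry} and \eqref{polar}, we get an isomorphism
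\[
M^\circ\to M_r\cap\{w\neq0\}
\]
that commutes with the projections to $\Sigma$. Both projections are proper and have one-point fibres over $\partial\Sigma$. So the map extends to a homeomorphism $M\to M_r$. Deleting a closed submanifold of codimension at least two does not change Riemannian distances, so the extension preserves Webster distances. By the Myers--Steenrod theorem \cite{MS} it is a diffeomorphism. By continuity it is an isomorphism.
\end{proof}

We record what completeness says about $\Sigma$.

\begin{lemma}\label{path}
A smooth path $[0,1)\to\Sigma^\circ$ with $\int\rho^{-1/2}|dz|<\infty$ has a limit in $\Sigma$.
\end{lemma}

\begin{proof}
As above, the path has a lift with velocity $\dot zZ+\dot{\bar z}\bar Z$. The lift has finite length, so it converges in $M$. Now apply $\pi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{closed}]
By Lemma \ref{lift} and Theorem \ref{class}, it suffices to show that $\rho=f_{\bar\alpha}\bar f_\alpha$ has a zero. If it has none, then $\rho_\alpha=-\varphi\bar f_\alpha$ gives $(\rho^{-m}f_{\bar\alpha})_{,\alpha}=0$. Hence $(\bar f\rho^{-m}f_{\bar\alpha})_{,\alpha}=\rho^{1-m}>0$, contradicting the divergence theorem.
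\end{proof}

\section{The eigenvalue estimate}

The Bochner identity behind the estimate in \cite{LSW} can be written without torsion terms. This allows us to use cutoff functions with no bounds on the geometry.

\begin{proof}[Proof of Corollary \ref{eig}]
Let $\sigma_\alpha=\bar f_\alpha$. Then $\sigma_{\alpha,\beta}$ is symmetric and $\sigma_{\beta,\bar\beta}=-\lambda\bar f$. The two traces of \eqref{c2} are
\begin{align*}
\sigma_{\alpha,\beta\bar\beta}-\sigma_{\alpha,\bar\beta\beta}&=im\sigma_{\alpha,0}+R_{\alpha\bar\nu}\sigma_\nu,\\
\sigma_{\alpha,\beta\bar\beta}-\sigma_{\beta,\bar\beta\alpha}&=i\sigma_{\alpha,0}+R_{\alpha\bar\nu}\sigma_\nu .
\end{align*}
Eliminating $\sigma_{\alpha,0}$ gives
\begin{equation}\label{boch}
(m-1)\sigma_{\alpha,\beta\bar\beta}+\sigma_{\alpha,\bar\beta\beta}-m\sigma_{\beta,\bar\beta\alpha}=(m-1)R_{\alpha\bar\nu}\sigma_\nu .
\end{equation}
By completeness there are compactly supported Lipschitz functions $0\leq\chi_j\leq1$ with $\chi_j\to1$ and $|\nabla\chi_j|\leq1/j$. Multiplying $\square_bf=\lambda f$ by $\chi_j^2\bar f$ and integrating shows that $\sigma\in L^2$ and $\|\sigma\|^2=\lambda\|f\|^2$. Put
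\[
B=(m-1)\sum|\sigma_{\alpha,\beta}|^2+\sum|\sigma_{\alpha,\bar\beta}|^2 .
\]
Multiply \eqref{boch} by $\chi_j^2\overline{\sigma_\alpha}$ and integrate by parts. With a constant $C$ depending only on $m$, we obtain
\[
\int_M\chi_j^2\big(B+(m-1)\kappa|\sigma|^2\big)\leq m\lambda^2\|f\|^2+\frac Cj\|\sigma\|\Big(\int_M\chi_j^2B\Big)^{1/2}.
\]
So $\int\chi_j^2B$ is bounded, and the last term tends to zero. Separating the trace of $\sigma_{\alpha,\bar\beta}$, we conclude that
\[
\int_M\sum_{\alpha,\beta}\Big((m-1)|f_{\bar\alpha,\bar\beta}|^2+\Big|f_{\bar\alpha,\beta}+\frac\lambda mf\delta_{\alpha\beta}\Big|^2\Big)
\leq(m-1)\lambda\Big(\frac{m+1}m\lambda-\kappa\Big)\|f\|^2 .
\]
This proves the estimate. If equality holds, $f$ satisfies \eqref{kohn} with $c=\kappa/(m+1)$, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of the Main Theorem}

We pull $f$ or $u$ back to the universal cover $\widetilde M$, which is complete, and let $G$ be given by Lemma \ref{lift}. Then $G_{\alpha,\beta}=0$. Also $G$ is nonconstant, for otherwise the second equation of \eqref{kohn} or \eqref{subeq} would force $f$ or $u$ to vanish. So Section 3 applies to $\widetilde M$. Both systems are linear, so we may assume \eqref{norm}.

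\begin{lemma}\label{ball}
If $\rho=C-c|z|^2$ on $\Sigma$ for a constant $C$, then $\widetilde M$ is isomorphic to $(\Sp^{2m+1},c^{-1}\theta_S)$ by a map under which $cz$ is the first coordinate.
\end{lemma}

\begin{proof}
Let $D$ be the closed disc $\{c|z|^2\leq C\}$. Since $\rho$ vanishes exactly on $\partial\Sigma$, the map $z:\Sigma\to D$ is a local homeomorphism. Fix $b\in\Sigma^\circ$. The integral $\int\rho^{-1/2}|dz|$ is finite along every segment from $z(b)$ to a point of $D$. By Lemma \ref{path}, each such segment lifts to a path in $\Sigma$ starting at $b$. The endpoints of the lifts define a continuous section $D\to\Sigma$, whose image is open and compact. Hence $z:\Sigma\to D$ is a diffeomorphism.

Now \eqref{norm} gives $C=1/c$, and the function $n$ in \eqref{n} is zero. We may thus take $v=0$ in the proof of Theorem \ref{class}, so that $r=\rho$ and $Q=1$. In the coordinates $\zeta=(cz,\sqrt c\,w)$, the model $M_r$ is the unit sphere with the form $c^{-1}\theta_S$.
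\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemma \ref{ids}(a) and \eqref{kohn} give $\varphi=cf$. Hence $\varphi_{\bar\alpha}=c\bar G_{\bar\alpha}$. As $\varphi=-\rho_z$, this means that
\begin{equation}\label{poisson}
\rho_{z\bar z}=-c\quad\text{on }\Sigma .
\end{equation}

We claim that $\partial\Sigma\neq\emptyset$. Suppose otherwise. Fix $b\in\Sigma$, and add a constant to $G$ so that $z(b)=0$. Let $\{|z|<R\}$, with $0<R\leq\infty$, be the largest disc on which $z$ has a continuous inverse $s$ with $s(0)=b$. By \eqref{poisson}, $\rho\circ s+c|z|^2$ is harmonic on this disc. It exceeds $ct^2$ on the circle $|z|=t$ for every $t<R$. By the minimum principle, $R<\infty$ and
\[
\rho(s(z))\geq c\,(R^2-|z|^2).
\]
So $\int\rho^{-1/2}|dz|$ is finite along the image of each radius. By Lemma \ref{path}, $s$ has a limit in $\Sigma$ along each radius. Near such a limit $z$ is a local diffeomorphism, so $s$ continues to a small disc about each point of the circle $|z|=R$. These continuations agree on overlaps, because each overlap is connected and meets $\{|z|<R\}$. Thus $s$ extends to a larger disc. This contradiction proves the claim.

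By \eqref{poisson}, $\rho_{zz}$ is holomorphic in $\Sigma^\circ$. By Lemma \ref{bdry}, it is smooth up to $\partial\Sigma$ and vanishes there. Its extension by zero across a boundary arc is holomorphic by Morera's theorem, so $\rho_{zz}\equiv0$. Therefore $\rho_z+c\bar z$ is constant. After adding a constant to $G$ we have $\rho=C-c|z|^2$ and $f=\bar z$.

By Lemma \ref{ball}, $\widetilde M$ is the sphere, and $\operatorname{Re}f$ attains its maximum at exactly one point. Every deck transformation preserves $f$, so it fixes that point and is trivial. Hence $M=\widetilde M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
Write $z=x+iy$, so that $u=2x$. We have $u_{\alpha,\bar\beta}=G_{\alpha,\bar\beta}=-\bar\varphi\delta_{\alpha\beta}$, and the real part of \eqref{subeq} gives $\operatorname{Re}\varphi=cx$. Thus
\[
\rho_x=-2cx,\qquad \partial_x\rho_{zz}=0 .
\]
The second identity is a form of the invariance of $|A|$ along the gradient of $u$, which was used on closed manifolds in \cite{LW,IV2}.

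Start at any point of $\Sigma^\circ$ and move in the direction of $\partial_x$. Along this path $\rho=k-cx^2$ for a constant $k>0$, and $\int(k-cx^2)^{-1/2}dx$ is finite. By Lemma \ref{path}, the path continues until $x=\sqrt{k/c}$, where it reaches $\partial\Sigma$. The function $\rho_{zz}$ is constant along the path and vanishes at its end. So $\rho_{zz}\equiv0$, and then $\rho_{z\bar z}=\frac12\rho_{xx}=-c$.

After adding an imaginary constant to $G$, we get $\rho=C-c|z|^2$. By Lemma \ref{ball}, $\widetilde M$ is the sphere. Since $u=2\operatorname{Re}z$ has a unique maximum point, the covering is again trivial.
\end{proof}

\section{The three-dimensional case}

\begin{proof}[Proof of Proposition \ref{three}]
(i) On $(\Sp^3,\theta_S)$ take $T_1=\bar\zeta_2\partial_{\zeta_1}-\bar\zeta_1\partial_{\zeta_2}$, which is parallel in horizontal directions. The even function $f=\zeta_1\bar\zeta_2$ satisfies
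\[
f_{\bar1,\bar1}=f_{1,1}=0,\qquad f_{\bar1,1}=f_{1,\bar1}=-2f,\qquad f_0=0 .
\]
So on $\R\mathbb{P}^3$, $f$ solves \eqref{kohn} with $c=2$, and $\operatorname{Re}f$ solves \eqref{subeq} with $c=4$.

(ii) Let $(\rho,p,q)$ be the solution of
\[
\rho'=-p\rho,\qquad p'=4\rho-pq,\qquad q'=2-q^2-pq,\qquad (\rho,p,q)(0)=(1,0,0),
\]
where the prime is $d/d\tau$. Then $\rho$ is positive and even, while $p$ and $q$ are odd. For $\tau>0$ we have $p,q>0$, since each has positive derivative wherever it vanishes. Also $q\leq\sqrt2$, and $(p^2+8\rho)'=-2p^2q\leq0$ gives $p\leq\sqrt8$ and $\rho\leq1$. So the solution exists for all $\tau$.

From $q'\geq2-5q$ we get $q\geq q_0>0$ for $\tau\geq1$. If $\int_0^\infty\rho$ were finite, the second equation would give $\int_0^\infty p<\infty$. Then $\rho$ would have a positive limit, which is absurd. Since $\rho\leq1$, it follows that
\begin{equation}\label{div}
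\int_0^\infty\sqrt\rho\,d\tau=\infty .
\end{equation}

Define $\Psi$ and $x$ by $\Psi'=2q$ and $x'=\rho e^{-\Psi/2}$, with $\Psi(0)=x(0)=0$. Let $I$ be the range of $x$, and regard $\Psi$ and $\rho$ as functions of $z=x+iy$ on $\Sigma=I\times\R$. The differential equations give
\[
\Psi_{z\bar z}=e^\Psi\rho^{-2},\qquad \rho_{z\bar z}=-e^\Psi .
\]
Give $M=\Sigma\times\R\cong\R^3$ the structure \eqref{modelA} with $\theta_N=dt$ and
\[
\eta=\tfrac i2(\bar\partial-\partial)\Psi=\tfrac12\Psi_x\,dy .
\]
In the notation of \eqref{reeb}, $\mu=e^\Psi\rho^{-2}$ and $|Z|^2=e^\Psi/\rho$. Formula \eqref{reeb} also gives $dx(T)=0$, so $|d\tau|^2=1/(2\rho)$. By \eqref{div}, $\tau$ is bounded on bounded sets. The Webster metric is invariant under translations in $y$ and $t$, so it is complete.

The function $h=e^{it-\Psi/2}$ is CR. Put $f=-h\rho_z$. Then $\bar Zf=he^\Psi$, so the vector field $Y=f_{\bar1}T_1$ equals $h\rho Z$, and $|f_{\bar1}|^2=\rho$. By \eqref{holo}, $f_{\bar1,\bar1}=0$. Hence $\rho_1=f_{\bar1,1}\bar f_1$ and $Y\rho=\rho f_{\bar1,1}$. On the other hand $Y\rho=h\rho\rho_z=-\rho f$. So $f_{\bar1,1}=-f$, and $f$ solves \eqref{kohn} with $c=1$.

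It remains to compute $P_1f$. The form $\theta/\rho=dt+\eta$ is torsion-free. Under the change $\theta\mapsto e^{2k}\theta$, the torsion becomes $A_{11}+2ik_{1,1}-4ik_1^2$ \cite{L}. Taking $e^{2k}=1/\rho$ gives $\rho_{1,1}=-iA_{11}\rho$. But $\rho_1=-f\bar f_1$ gives $\rho_{1,1}=-f_1\bar f_1$. Since $\rho=f_{\bar1}\bar f_1>0$, we obtain $f_1=iA_{11}f_{\bar1}$. Therefore $P_1f=-f_1+iA_{11}f_{\bar1}=0$.
\end{proof}

\end{document}
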